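# Superlinear convergence of least-change interpolation in derivative-free optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell's symmetric Broyden update maintains a quadratic model of a function of $n$ variables by interpolating only $O(n)$ function values. We prove that this update and its extension by the $H^1$ Sobolev seminorm give superlinear convergence, with every function evaluation counted. The decisive condition is that the points retained in each update be well placed for linear interpolation. A trust-region method then has error $\exp(-ck\log k)$ after $k$ evaluations, whatever its initial Hessian. It may use $2n+1$ interpolation points and exchange them one at a time. We also give an explicit local rate, which can take effect long before the Hessian could be identified. A lower bound for all randomized methods shows that this rate is optimal, up to a constant factor in the number of correct digits, for budgets between $n^{1+\eta}$ and $n^2/100$ evaluations.

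**Keywords:** Derivative-free optimization · Symmetric Broyden update · Sobolev seminorm · Superlinear convergence · Lower bound

**Mathematics Subject Classification:** 90C56 · 90C53 · 65K05

## 1 Motivation and Introduction

We wish to solve
$$\min_{x\in\mathbb R^n}F(x) \tag{1.1}$$
using values of $F$ only. Several of the most successful solvers maintain a quadratic model $Q$ of $F$. When the interpolation set changes to $S$, the model is replaced by the quadratic $Q_+$ that solves
$$\begin{aligned}\min_{Q_+}\ &\|\nabla^2Q_+-\nabla^2Q\|_F^2+\sigma\|\nabla Q_+(c)-\nabla Q(c)\|^2\\ \text{s.t.}\ &Q_+(x)=F(x),\quad x\in S.\end{aligned} \tag{1.2}$$
The case $\sigma=0$ is the symmetric Broyden update of Powell [12], used in NEWUOA [13], usually with $|S|=2n+1$. The case $\sigma>0$ is his extended update [14]. Zhang [19] showed that the latter minimizes the $H^1$ seminorm of $Q_+-Q$ over the ball with center $c$ and radius $\sqrt{(n+2)/\sigma}$, and proposed tying this radius to the trust-region radius.

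The update imitates quasi-Newton formulae, which converge superlinearly even when their matrices do not approach the Hessian (Broyden, Dennis, and Moré [2]). That theory tolerates sufficiently accurate finite-difference gradients, but it rests on the secant equation, which (1.2) does not impose. Powell [14] examined the convergence rates of (1.2) numerically, and Zhang [19, Section 4.4] asked for a local theory. Three questions arise. *Do the updates give superlinear convergence?* If so, must one wait for the roughly $n^2/2$ values that determine a quadratic? Can the extended update, or any other device, give a better rate?

We know of no earlier superlinear convergence theorem for (1.2) with $O(n)$ points. Han and Liu [6] proved one for a variant of UOBYQA, which interpolates at $(n+1)(n+2)/2$ points. Leventhal and Lewis [10] used least-change corrections along random directions to learn the whole Hessian, on a time scale of $n^2$ evaluations. Chaudhry and Scheinberg [3], Chaudhry, Scheinberg, and Sun [4], and Hu, Xie, Yuan, and Zhang [7] give global complexity bounds of order $\varepsilon^{-2}$ for interpolation methods. Those analyses rely on first-order accuracy of the models and bounds on their Hessians.

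Section 2 introduces the geometric condition that we need and shows how to enforce it. Section 3 answers the first two questions, in Theorems 3.1 and 3.2. Section 4 addresses the third through Theorem 4.1, a lower bound for all derivative-free methods. Section 5 states what remains open.

Throughout, $n\ge2$, $\|\cdot\|$ is the Euclidean or spectral norm, $e_i$ is a coordinate vector, and $B(c,r)$ is a closed ball. Arithmetic is exact. We assume that $F$ is twice continuously differentiable and
$$\|\nabla^2F(x)-\nabla^2F(y)\|_F\le M\|x-y\|\qquad(x,y\in\mathbb R^n). \tag{1.3}$$

## 2 The Geometry of the Retained Points

Good geometry of each interpolation set, in the usual sense of [5], does not produce superlinear convergence. Let $F$ be quadratic and the initial model Hessian diagonal. At each iterate $x$, apply (1.2) with $c=x$ and $S=\{x,\,x\pm\rho e_1,\dots,x\pm\rho e_n\}$, and move to the minimizer of the model. The gradient and the diagonal of the Hessian are exact, and the other entries stay zero. This is Jacobi's iteration, which in general converges at best linearly.

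In this example a change in the gradient teaches the Hessian nothing, because too few points survive the update. We therefore put a condition on the survivors.

**Definition 2.1.** A finite set is *$\kappa$-spanning* if it contains $n$ pairs of points, possibly overlapping, whose normalized differences are the columns of a matrix $U$ with $\|U\|\|U^{-1}\|\le\kappa$.

**Definition 2.2.** Let $Q$ interpolate $F$ on $S^0$. A *sweep in $B(c,r)$* applies (1.2), with fixed $c$ and $\sigma$, successively on sets $S^1,\dots,S^p$, where $S^0,\dots,S^p\subset B(c,r)$. It is *admissible* with constants $(\kappa,p,\Lambda)$, where $\Lambda\ge\sqrt n$, if the following hold for $1\le i\le p$.

- **(G1)** The retained set $S^{i-1}\cap S^i$ is $\kappa$-spanning.
- **(G2)** Every function $h$ on $S^i$ has a quadratic interpolant $I$ with $\|\nabla^2I\|_F\le\Lambda r^{-2}\max|h|$.

Condition (G2) is waived when $F$ is quadratic, in which case we take $M=0$.

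These conditions make each update well defined. Condition (G2) is a form of poisedness in the minimum Frobenius norm sense [5], and we will allow $\Lambda$ to tend to infinity. A sweep with fewer than $p$ updates can be padded by repeating its last set.

The theorems of Section 3 apply to every admissible choice of points. The next proposition supplies two such choices. The second has a fixed number of points, as in NEWUOA, and includes the case $m=2n+1$.

**Proposition 2.1.** *Suppose that $B(x,\rho)$ and $B(x_+,\rho_+)$ lie in $B(x_+,r)$. Each rule below passes from a set of its own type in $B(x,\rho)$ to one in $B(x_+,\rho_+)$, by an admissible sweep in $B(x_+,r)$ with*
$$\Lambda\le C\big(r/\min\{\rho,\rho_+\}\big)^q. \tag{2.1}$$
*No values of $F$ are needed to select the points.*

*a) Simplex rule. Here $\kappa=p=1$, there are $n+1$ new points, $C$ is polynomial in $n$, and $q$ is an absolute constant.*

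*b) Exchange rule. Fix $m$ with $n+3\le m\le(n+1)(n+2)/2$. Let $y\in B(x_+,r)$ be given, with $x_+\in\{x,y\}$. All sets have $m$ points, and consecutive sets differ in at most one point. The first set contains $x$, the second contains $y$, and the last contains $x_+$. There are at most $m$ new points, $p=m+1$, and $\kappa,C,q$ depend only on $n$ and $m$.*

*Proof.* Normalize so that $x_+=0$ and $r=1$.

a) The old set $S^0$ is a translate of $\frac\rho2\{0,e_1,\dots,e_n\}$. The new one is
$$\xi\rho_+(e_1+e_2)+\tfrac{\rho_+}2\{0,e_1,\dots,e_n\},\qquad \xi\in\{0,\ 0.1,\ 0.2,\ 0.3\}.$$
Let $S^1$ be their union, the old simplex being discarded after the update. Then (G1) holds with $\kappa=1$.

Let $\lambda=(\lambda_0,\dots,\lambda_n)$ be the barycentric coordinates of the old simplex, and put $t=\rho_+/\rho$. The $i$-th new vertex has coordinates $w_l+t\delta_{il}$, where $\sum_l w_l=1-t$. Each of $w_0,w_1,w_2$ has modulus less than $t/10$ for at most one value of $\xi$. Choose $\xi$ so that all three have modulus at least $t/10$.

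To verify (G2), subtract an affine function so that $h$ vanishes on $S^0$. Let $h_i$ be the resulting values at the new vertices. If $Z$ is symmetric with zero diagonal, then $\frac12\lambda^TZ\lambda$ vanishes on $S^0$. At the $i$-th new vertex it equals $\frac12w^Tu+tu_i$, where $u=Zw$. It therefore interpolates $h$ if
$$u_i=t^{-1}\big(h_i-w^Th/(1+t)\big).$$
To solve $Zw=u$, set $Z_{0i}=u_i/w_0$ for $i\ge3$. Determine $Z_{01},Z_{02},Z_{12}$ from the remaining three equations, whose determinant is $\pm2w_0w_1w_2$, and set the other entries above the diagonal to zero. Every quantity here is bounded by $\max|h|$ times a fixed polynomial in $n$, $1/\rho$, and $1/\rho_+$. This gives (2.1).

b) For an $m$-tuple $Y$ of points, let $V(Y)$ be the Gram determinant of its $m$ evaluation functionals on quadratics, in the monomial basis. This is a polynomial in $Y$. In the unit ball, (G2) holds with $\Lambda=O(V(Y)^{-1/2})$.

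Choose two generic $m$-tuples in the open unit ball, each with first point $0$. Both have $V>0$. If any $m-1$ points are selected from the two tuples, the differences within the tuples provide at least $m-3\ge n$ freely varying vectors, so they span $\mathbb R^n$. These properties hold uniformly on small compact neighborhoods $\mathcal N_0,\mathcal N_1$ of the tuples, the first points remaining $0$. The old set has the form $x+\rho Y$ with $Y\in\mathcal N_0$, and the new one will be $\rho_+Y'$ with $Y'\in\mathcal N_1$. The two neighborhoods alternate from sweep to sweep. Any $m-1$ points taken from the old and new sets are thus $\kappa$-spanning, for a fixed $\kappa$.

Put $t=\min\{\rho,\rho_+\}$. The old points $y_1,\dots,y_m$ have quadratic Lagrange polynomials $l_i$ with coefficients $O(t^{-2})$. Redefining the last one, we may assume $\sum_i l_i=1$. Replace by $y$ a point $y_i$ with $|l_i(y)|\ge1/m$. The resulting set has Lagrange polynomials $l_i/l_i(y)$ and $l_k-l_k(y)l_i/l_i(y)$, with coefficients $O(t^{-4})$. If $x_+\ne y$, undo this exchange in a second update. After relabeling, the current set is $Y^*=(0,y_2,\dots,y_m)$, and $V(Y^*)$ is at least a constant times a fixed power of $t$.

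Now replace $y_2,\dots,y_m$ in turn by $y_2',\dots,y_m'$. The polynomial
$$\prod_{i=2}^mV(0,y_2',\dots,y_i',y_{i+1},\dots,y_m)$$
has bounded degree and equals $V(Y^*)^{m-1}$ when $y_i'=y_i$ for all $i$. By rescaling and the equivalence of norms on polynomials, its maximum over $\rho_+\mathcal N_1$ is at least a constant times a fixed power of $t$. Take a maximizer. The factors are bounded above, so each has a lower bound of the same kind, which gives (2.1). Every retained set contains $m-1$ old or new points, so (G1) holds. ∎

In rule a) the new points may also be added one at a time. The final model is the same, because the updates are then projections onto nested affine spaces.

## 3 Superlinear Convergence of the Updates

### 3.1 The Basic Inequality

For quadratic $F$, the update (1.2) obeys a Pythagorean identity [12, 14, 19]. When $\sigma=0$, this makes the changes in the model Hessian square summable. Condition (G1) transfers that information to the changes in the gradient, through the following lemma.

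**Lemma 3.1.** *Let $h$ vanish on a $\kappa$-spanning subset of $B(x,r)$, and let $\nabla^2h$ have Lipschitz constant $M'$. Then*
$$\|\nabla h(x)\|\le\kappa r\big(\|\nabla^2h(x)\|_F+\tfrac12\sqrt n\,M'r\big).$$

*Proof.* Let $u_i$ be the columns of $U$, and put $H=\nabla^2h(x)$. By Rolle's theorem, $u_i^T\nabla h$ vanishes somewhere in $B(x,r)$. Hence $|u_i^T\nabla h(x)|\le r\|Hu_i\|+M'r^2/2$, and
$$\|U^T\nabla h(x)\|\le r\|H\|_F\|U\|+\tfrac12\sqrt n\,M'r^2 .$$
Multiply by $\|U^{-1}\|$ and use $\|U\|\ge1$. ∎

Two difficulties remain: $F$ is not quadratic, and for $\sigma>0$ the seminorm changes between sweeps. The next lemma handles both, by an inequality that involves Hessians only.

**Lemma 3.2.** *Let an admissible sweep in $B(c,r)$ produce models $Q=Q^0,Q^1,\dots,Q^p=Q_+$. Suppose that $S^p\cap B(c,\omega r)$ is $\kappa$-spanning, where $\omega\le1$, and that*
$$\tau:=p\kappa^2\sigma r^2\le\tfrac18. \tag{3.1}$$
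*Put*
$$\beta=\|\nabla^2Q-\nabla^2F(c)\|_F,\qquad \beta_+=\|\nabla^2Q_+-\nabla^2F(c)\|_F,$$
$$d=\Big(\sum_{i=1}^p\|\nabla^2Q^i-\nabla^2Q^{i-1}\|_F^2\Big)^{1/2},\qquad \nu=\Lambda Mr.$$
*Then*
$$(1-16\tau^2\omega^2)\,\beta_+^2+\tfrac14d^2\le\beta^2+\tfrac14p\nu^2, \tag{3.2}$$
$$\|\nabla Q_+(x)-\nabla Q(x)\|\le\kappa\sqrt p\,(r+\|x-c\|)\,d\qquad(x\in\mathbb R^n), \tag{3.3}$$
$$|F(y)-Q(y)|\le4\kappa\sqrt p\,r^2d\qquad(y\in S^0\cup\dots\cup S^p). \tag{3.4}$$

*Proof.* The change $D^i=Q^i-Q^{i-1}$ vanishes on $S^{i-1}\cap S^i$. By Lemma 3.1,
$$\|\nabla D^i(x)\|\le\kappa(r+\|x-c\|)\|\nabla^2D^i\|_F .$$
Summation and the Cauchy–Schwarz inequality give (3.3). Since $D^i$ has a zero in $B(c,r)$, we also have $|D^i|\le4\kappa r^2\|\nabla^2D^i\|_F$ on that ball. For $y\in S^i$ we have $F(y)-Q(y)=\sum_{l\le i}D^l(y)$, and (3.4) follows.

Write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the seminorm in (1.2) and its bilinear form. Let $P$ be the second-order Taylor polynomial of $F$ at $c$, and put $E^i=Q^i-P$. On the ball, $F-P$ has modulus at most $Mr^3/6$. By (G2) it has a quadratic interpolant $I^i$ on $S^i$ with $\|\nabla^2I^i\|_F\le\nu/6$. (For quadratic $F$, take $I^i=0$.) Lemma 3.1 applied to $I^i-(F-P)$ gives $\|\nabla I^i(c)\|\le\frac23\kappa r\nu$. Hence $|I^i|^2\le\nu^2/12$, by (3.1).

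The quadratic $E^i-I^i$ vanishes on $S^i$, so the optimality of $Q^i$ gives $\langle D^i,E^i-I^i\rangle=0$. Therefore
$$|E^{i-1}|^2=|E^i|^2+|D^i|^2-2\langle D^i,I^i\rangle\ge|E^i|^2+\tfrac12|D^i|^2-2|I^i|^2 .$$
Summing, with $g^i=\nabla E^i(c)$, we obtain
$$\beta_+^2+\tfrac12d^2\le\beta^2+\sigma\big(\|g^0\|^2-\|g^p\|^2\big)+\tfrac16p\nu^2. \tag{3.5}$$
By (3.3), $\|g^0-g^p\|\le\kappa\sqrt p\,rd$. By Lemma 3.1 applied to $Q_+-F$, $\|g^p\|\le\kappa\omega r(\beta_++\nu/2)$. Consequently
$$\begin{aligned}\sigma\big(\|g^0\|^2-\|g^p\|^2\big)&\le\tau d^2+2\tau\omega(\beta_++\nu/2)\,d\\&\le\tfrac14d^2+8\tau^2\omega^2(\beta_++\nu/2)^2\\&\le\tfrac14d^2+16\tau^2\omega^2\beta_+^2+\tfrac1{16}\nu^2 .\end{aligned}$$
Substitution in (3.5) proves (3.2). ∎

In the language of [19], condition (3.1) says that the Sobolev ball has radius at least $\kappa\sqrt{8p(n+2)}\,r$. It always holds for $\sigma=0$.

### 3.2 An Explicit Local Rate

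We first take full steps. The data are a point $x_0$, a radius $\rho_0$, numbers $\omega_j\in(0,1]$, and a quadratic $Q_0$ that interpolates $F$ on a $\kappa$-spanning set $S_0\subset B(x_0,\rho_0)$.

**Algorithm 1.** For $j=0,1,\dots$:

1. Let $x_{j+1}$ minimize $Q_j$. Set $r_j=2\max\{\|x_{j+1}-x_j\|,\rho_j\}$ and $\rho_{j+1}=\omega_jr_j$.
2. Obtain $Q_{j+1}$ by a sweep in $B(x_{j+1},r_j)$ that starts from $S_j$. Its last set must contain a $\kappa$-spanning set $S_{j+1}\subset B(x_{j+1},\rho_{j+1})$.

**Theorem 3.1.** *Let $\nabla^2F\succeq\mu I$ with $\mu>0$, and let $x^*$ minimize $F$. Suppose that sweep $j$ satisfies (3.1) and is admissible with constants $(\kappa,p,2^{j/2}\Lambda)$, where $\Lambda\ge\sqrt n$. Suppose also that, for some $\gamma\le1/(34\kappa\sqrt p)$,*
$$\|\nabla^2Q_0-\nabla^2F(x_0)\|_F\le\gamma\mu,\qquad\sum_j\omega_j^2\le\gamma^2,\qquad\sqrt p\,\Lambda Mr_0\le\gamma\mu/5 .$$
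*Then Algorithm 1 is well defined, and for all $j\ge1$,*
$$\|x_{j+1}-x^*\|\le\Big(\frac{17\kappa\sqrt p\,\gamma}{\sqrt j}\Big)^jr_0. \tag{3.6}$$

*Proof.* Let $d_j,\nu_j$ be the quantities of Lemma 3.2 for sweep $j$, and put
$$b_j=\Big(\|\nabla^2Q_j-\nabla^2F(x_j)\|_F^2+\tfrac14\sum_{i<j}d_i^2\Big)^{1/2}.$$
Moving from $x_j$ to $x_{j+1}$ changes $\nabla^2F$ by at most $Mr_j/2\le\nu_j/2$. Thus (3.2) gives
$$b_{j+1}\le(1-\omega_j^2/4)^{-1/2}\big(b_j+\sqrt p\,\nu_j\big).$$

We prove by induction that $r_j\le2^{-j}r_0$. If this holds up to index $j$, then
$$\sqrt p\sum_{i\le j}\nu_i\le3.5\sqrt p\,\Lambda Mr_0\le0.7\gamma\mu .$$
Since $\prod_i(1-\omega_i^2/4)^{-1/2}\le1.1$, we get $b_{j+1}\le2\gamma\mu$. In particular,
$$\nabla^2Q_{j+1}\succeq\tfrac12\mu I,\qquad\sum_{i\le j}d_i^2\le16\gamma^2\mu^2 .$$
Because $\nabla Q_j(x_{j+1})=0$, inequality (3.3) gives $\|x_{j+2}-x_{j+1}\|\le2\kappa\sqrt p\,r_jd_j/\mu$. Hence $r_{j+1}\le\theta_jr_j$, where
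$$\theta_j=\max\{2\omega_j,\ 4\kappa\sqrt p\,d_j/\mu\},\qquad\sum_{i\le j}\theta_i^2\le(17\kappa\sqrt p\,\gamma)^2\le\tfrac14 .$$
This closes the induction. By the inequality of arithmetic and geometric means, $r_j$ is at most the right side of (3.6).

Finally, $F-Q_j$ vanishes on $S_j\subset B(x_{j+1},r_j)$. Lemma 3.1 gives
$$\|\nabla F(x_{j+1})\|\le\kappa r_j(2\gamma\mu+\sqrt n\,Mr_j)\le3\kappa\gamma\mu r_j .$$
Strong convexity now yields $\|x_{j+1}-x^*\|\le r_j$. ∎

The passage from a square-summable sequence to an explicit rate follows Rodomanov and Nesterov [16] and Jin and Mokhtari [8], who treat methods with gradients.

Take $\omega_j=\gamma/(j+2)$. The induction gives $r_j/\rho_j\le1/\omega_{j-1}$ for $j\ge1$, so the bound (2.1) grows polynomially in $j$. Both rules of Proposition 2.1 are therefore covered, with $\Lambda$ depending only on $n,m,\gamma$, and $r_0/\rho_0$. For the simplex rule, $(j+1)(n+1)$ evaluations give
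$$\|x_{j+1}-x^*\|\le\big(17\gamma/\sqrt j\big)^jr_0. \tag{3.7}$$
This factor does not depend on $n$. Thus the superlinear bound is in force while the number of evaluations is still a small multiple of $n$.

### 3.3 A Trust-Region Method

We now remove the assumptions on the starting point and the initial Hessian. Iteration $j$ begins with a point $x_j$, a trust-region radius $\Delta_j$, and the sampling radius
$$\rho_j=\frac{\Delta_j}{4+|\log\Delta_j|}.$$
The model $Q_j$ interpolates $F$ on a set $S_j\ni x_j$ such that $S_j\cap B(x_j,\rho_j)$ is $\kappa$-spanning. Subject to this, $x_0$, $\Delta_0$, and $Q_0$ are arbitrary.

**Algorithm 2.** For $j=0,1,\dots$:

1. Let $s_j$ minimize $Q_j(x_j+s)$ over $\|s\|\le\Delta_j$, and put $\pi_j=Q_j(x_j)-Q_j(x_j+s_j)$. Call the step *successful* if
$$F(x_j)-F(x_j+s_j)>\max\{\tfrac12\pi_j,\ \rho_j\|s_j\|\}.$$
2. Put $R_j=\max\{\|s_j\|,\rho_j\}$. Set $\Delta_{j+1}=2R_j$ after a successful step, and $\Delta_{j+1}=R_j/2$ otherwise.
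3. Obtain $Q_{j+1}$ by a sweep in a ball $B(c_j,2\Delta_j)$ that starts from $S_j$ and has $x_j+s_j$ in one of its sets. The last set must contain a set $S_{j+1}\ni x_{j+1}$ of the kind described above, with
$$F(x_{j+1})\le\min\{F(x_j),\,F(x_j+s_j)\}.$$

The other points of a sweep are unrestricted, apart from admissibility. For example, they may be further trust-region steps computed from the intermediate models. We write $\tau_j,\omega_j,d_j$ for the quantities of Lemma 3.2 in sweep $j$. The value $\omega_j=1$ is always permitted.

**Theorem 3.2.** *Suppose that the sweeps are admissible with constants $(\kappa,p,\Lambda_j)$, where $\Lambda_j=O(\Delta_j^{-1/2})$. Suppose that $\sigma=0$ throughout or, more generally, that*
$$\tau_j\le\tfrac18,\qquad\sum_j\tau_j^2\omega_j^2<\infty. \tag{3.8}$$
*Assume either that $F$ is strongly convex with minimizer $x^*$, or that $x_j$ converges to a local minimizer $x^*$ with $\nabla^2F(x^*)\succ0$. Then the model Hessians $\nabla^2Q_j$ are bounded, and there is $c>0$ such that*
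$$\|x_j-x^*\|\le\exp(-c\,j\log j)\qquad\text{for all large }j. \tag{3.9}$$

*Proof.* The letters $c$ and $C$ denote positive constants independent of $j$. Write
$$g_j=\nabla Q_j(x_j),\qquad B_j=\nabla^2Q_j,\qquad\varepsilon_j=\sqrt{F(x_j)-F(x^*)} .$$
Call an iteration *long* if it is successful and $\|s_j\|>\Delta_j/4$. A long iteration at most doubles the radius, and every other iteration at least halves it. A long iteration also reduces $F$ by at least $\rho_j\Delta_j/4$. Since $F(x_j)$ is bounded below, it follows that $\Delta_j\to0$.

After discarding finitely many iterations, we may assume in both cases that $\nabla^2F$ is bounded and satisfies $\nabla^2F\succeq\mu I$, $\mu>0$, on a convex set containing $x^*$ and all the trust regions. Then $\varepsilon_j$, $\|x_j-x^*\|$, and $\|\nabla F(x_j)\|$ agree up to constant factors. A successful trial point has a smaller value than $x_j$, so
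$$\Delta_j\le C\varepsilon_j\qquad\text{on long iterations}. \tag{3.10}$$

*Step 1: the Hessians are bounded.* We adapt an argument of Powell [11]. Put
$$b_j=\Big(1+\|B_j-\nabla^2F(x_j)\|_F^2+\tfrac14\sum_{i<j}d_i^2\Big)^{1/2},\qquad\Gamma_j=1+\sum_{i<j,\ i\text{ long}}\Delta_i .$$
In (3.2) we have $\nu^2=O(\Delta_j)$, and both $x_j$ and $x_{j+1}$ lie within $2\Delta_j$ of $c_j$. Since $b_j\ge1$,
$$b_{j+1}\le(1-16\tau_j^2\omega_j^2)^{-1/2}(b_j+C\Delta_j).$$
The radius rule gives $\sum_{i\le j}\Delta_i\le2\Delta_0+3\Gamma_j$. By (3.8), therefore, $b_j\le C\Gamma_j$. With Lemma 3.1 this gives a constant $C_1$ such that
$$\|B_j\|\le C_1\Gamma_j,\qquad\|g_j-\nabla F(x_j)\|\le C_1\Gamma_j\rho_j. \tag{3.11}$$

We claim that every long iteration satisfies
$$\varepsilon_j^2-\varepsilon_{j+1}^2\ge c\,\varepsilon_j\Delta_j/\Gamma_j .$$
If $C_1\Gamma_j\rho_j\ge\frac12\|\nabla F(x_j)\|$, this follows from the decrease $\rho_j\Delta_j/4$. Otherwise $\|g_j\|\ge c\varepsilon_j$. The claim then follows from (3.10), (3.11), and the Cauchy decrease
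$$\pi_j\ge\tfrac12\|g_j\|\min\{\Delta_j,\ \|g_j\|/\|B_j\|\}.$$
Consequently $\varepsilon_j-\varepsilon_{j+1}\ge c\Delta_j/\Gamma_j\ge c\log(\Gamma_{j+1}/\Gamma_j)$ on long iterations. Summing shows that $\Gamma_j$ is bounded. Hence $B_j$ is bounded, and
$$\sum_jd_j^2<\infty,\qquad\|g_j-\nabla F(x_j)\|\le C\rho_j. \tag{3.12}$$

*Step 2: the radius bounds the error.* Suppose that $R_j\le c_0\varepsilon_j$, for a sufficiently small constant $c_0$. Then $\|g_j\|\ge c\varepsilon_j$ by (3.12). An interior step would give $\|g_j\|=\|B_js_j\|\le Cc_0\varepsilon_j$, which is impossible. Thus $\|s_j\|=R_j=\Delta_j$ and $\pi_j\ge c\varepsilon_j\Delta_j$. The model error at $x_j+s_j$ and the term $\rho_j\|s_j\|$ are both $O(\Delta_j^2)$. Hence the step is successful and $\Delta_{j+1}=2\Delta_j$.

If instead $R_j>c_0\varepsilon_j$, then $\Delta_{j+1}\ge c_0\varepsilon_{j+1}/2$. By induction,
$$\varepsilon_j\le C\Delta_j\qquad\text{for all }j. \tag{3.13}$$

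*Step 3: steps that are not very short succeed.* Put $\theta_j=\rho_j/\Delta_j+\sqrt{d_j}$, which tends to zero. By (3.4),
$$|F(y)-Q_j(y)|\le Cd_j\Delta_j^2\qquad\text{for }y\in\{x_j+s_j,\ x_{j+1}\}. \tag{3.14}$$
Suppose that $\|s_j\|\ge K\theta_j\Delta_j$, where $K\ge1$ is a large constant. Then $\rho_j\le\|s_j\|/K$ and $d_j\Delta_j^2\le\|s_j\|^2/K^2$. Since $Q_j(x_j)=F(x_j)$, estimates (3.12) and (3.14) give
$$\tfrac12s_j^TB_js_j\ge F(x_j+s_j)-F(x_j)-\nabla F(x_j)^Ts_j-\frac CK\|s_j\|^2\ge\frac\mu4\|s_j\|^2 .$$
The optimality of $s_j$ implies $(g_j+B_js_j)^Ts_j\le0$. It follows that
$$\|s_j\|\le2\|g_j\|/\mu,\qquad\pi_j\ge\mu\|s_j\|^2/4 .$$
By (3.14), the step is successful when $K$ is large enough. Whether or not $\|s_j\|\ge K\theta_j\Delta_j$, we therefore have
$$\Delta_{j+1}\le2K\theta_j\Delta_j+4\|g_j\|/\mu. \tag{3.15}$$

*Step 4: interior steps are frequent, and they shrink the radius.* For large $j$ we have $K\theta_j\le1$. By Step 3, every step with $\|s_j\|=\Delta_j$ is then long and doubles the radius. If $l$ such steps occur consecutively from index $j$, then (3.10) and (3.13) give
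$$2^{l-1}\Delta_j\le C\varepsilon_j\le C'\Delta_j .$$
Thus $l$ is at most a constant $J$.

Suppose that $\|s_j\|<\Delta_j$. Then $B_j\succeq0$, and $x_j+s_j$ minimizes $Q_j$ on $\mathbb R^n$. From $F(x_{j+1})\le F(x_j+s_j)$ and (3.14),
$$\|\nabla Q_j(x_{j+1})\|^2\le2\|B_j\|\big(Q_j(x_{j+1})-Q_j(x_j+s_j)\big)\le Cd_j\Delta_j^2 .$$
By (3.3), $\|g_{j+1}\|\le C\theta_j\Delta_j$. Applying (3.15) at index $j+1$ yields
$$\Delta_{j+2}\le C(\theta_j+\theta_{j+1})\Delta_j .$$

Divide the late iterations into blocks of length $J+2$. Each block multiplies the radius by at most $C(\theta_i+\theta_{i+1})$, for some $i$ and $i+1$ in that block. Since $\theta_i\to0$, the radius decays at least geometrically. Hence $\rho_j/\Delta_j=O(1/j)$, and (3.12) gives $\sum_j\theta_j^4<\infty$. By the inequality of arithmetic and geometric means, $N$ blocks multiply the radius by at most $(CN^{-1/4})^N$. Together with (3.13), this proves (3.9). ∎

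**Corollary 3.1.** *Let $F$ be strongly convex and $n+3\le m\le(n+1)(n+2)/2$. Run Algorithm 2 with the symmetric Broyden update and the exchange rule, taking $y=x_j+s_j$ and letting $c_j=x_{j+1}$ be the better of $x_j$ and $y$. For every starting point and initial Hessian, there is $c>0$ such that the error after $k$ evaluations is at most $\exp(-ck\log k)$ for all large $k$.*

*Proof.* Each iteration uses at most $m$ evaluations. Since $\rho_j/2\le\Delta_{j+1}\le2\Delta_j$, the ratio in (2.1) is $O((4+|\log\Delta_j|)^2)$. The argument that $\Delta_j\to0$ did not use (G2). Thus $\Lambda_j=O(\Delta_j^{-1/2})$, and Theorem 3.2 applies. ∎

## 4 On the Best Possible Rate

Underdetermined models are intended for budgets well below $n^2/2$ evaluations. We now show that little improvement on (3.7) is possible in that range. Let $\mathcal F_\gamma$ be the class of functions
$$F(x)=\tfrac12x^TAx-e_1^Tx,\qquad A=A^T,\quad\|A-I\|_F\le\gamma .$$
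A *method* chooses each evaluation point, and its output $z$, as a measurable function of the earlier exact values and a random seed.

### 4.1 A Lower Bound for All Methods

Rabin [15] bounded the number of scalar products needed to solve a linear system exactly. Braverman, Hazan, Simchowitz, and Woodworth [1] gave lower bounds for quadratics in terms of gradient evaluations. Kerger [9] and Zhang, Zhang, Qi, and Lin [18] treated exact values of nonsmooth convex functions. Here we need to limit the accuracy obtainable from values of a nearly spherical quadratic.

**Theorem 4.1.** *Let $0<\gamma\le\frac12$, and let $T$ and $\ell$ be positive integers with $\ell<n-4\sqrt{T+n}$. For every method that makes $T$ evaluations, there is $F\in\mathcal F_\gamma$ such that, with probability at least $\frac12$,*
$$\|z-x^*\|\ge\big(\gamma/n^{14}\big)^{\lceil T/\ell\rceil+1}.$$

The proof measures how far the minimizer can move without changing the observed values. It shows that $\ell$ further evaluations reduce this freedom by only a limited factor. We use one elementary fact.

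**Lemma 4.1.** *Let $\psi$ be a polynomial of degree at most $k$ in one real variable, with values in a Euclidean space. If $\xi$ is standard normal and $\lambda>0$, then*
$$\mathbb P\big(\|\psi'(\xi)\|>\lambda\|\psi(\xi)\|\big)\le k^2(k+1)/\lambda .$$

*Proof.* In a suitable orthonormal basis, $\psi$ has at most $k+1$ nonzero coordinates $\psi_i$. Together they have at most $k(k+1)$ complex roots. If $\xi$ is at distance at least $k/\lambda$ from all these roots, then $|\psi_i'(\xi)|\le\lambda|\psi_i(\xi)|$ for every $i$. Each root excludes a set of probability at most $k/\lambda$. ∎

*Proof of Theorem 4.1.* The hypothesis implies $n>16$ and $T<n^2/16$. Fix the seed. Let $W$ be standard Gaussian in the space of symmetric matrices with the Frobenius inner product, and put
$$A=I+\delta W,\qquad\delta=\gamma/(4n).$$
By Markov's inequality, $\|A-I\|_F\le\gamma$ with probability at least $15/16$.

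Let $x_1,\dots,x_T$ be the evaluation points, and define
$$\mathcal E_t=\{E=E^T:\ x_i^TEx_i=0\text{ for }i\le t\}.$$
Let $P_t$ be the orthogonal projection onto $\mathcal E_t$. Each value is an affine function of $W$ whose coefficients are determined by the earlier values. By induction, the law of $W$ given the first $t$ values is a translate of the standard Gaussian law on $\mathcal E_t$. This is the usual conditioning argument for adaptive linear information [17].

Write $v\odot u=\frac12(vu^T+uv^T)$ and $x^*=A^{-1}e_1$. Define the seminorm
$$|v|_t=\|P_t(v\odot x^*)\|_F=\max\{v^TEx^*:\ E\in\mathcal E_t,\ \|E\|_F\le1\}.$$

*Step 1: bounds on derivatives.* Put $a=\det A$ and $u=\operatorname{adj}(A)e_1=ax^*$. Let $\epsilon>0$ be a small number, depending only on $n,\gamma,T,\ell$, to be fixed below. Define the injective linear maps
$$J_tv=\big(P_t(v\odot u),\ \epsilon v\big),$$
and set
$$\Psi_t=J_te_1\wedge\dots\wedge J_te_n,\qquad\Phi=u-az .$$
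Exterior products carry their usual Euclidean norm. With $P_t$ and $z$ held fixed, these are polynomials in $W$ of degree less than $n^2$. A prime will denote their derivative in a direction $E$.

Condition on the first $t$ values, and apply Lemma 4.1 to $\Psi_t$, with $\lambda=n^{10}$, along each vector of an orthonormal basis of $\mathcal E_t$. Do the same for $\Phi$ with $t=T$. There are at most $(T+2)n^2\le n^4/8$ applications, and each fails with probability at most $n^{-4}$. Thus, with probability greater than $\frac12$, we have $\|A-I\|_F\le\gamma$ and
$$\|\Psi_t'\|\le n^{11}\|\Psi_t\|\qquad(0\le t\le T,\ E\in\mathcal E_t,\ \|E\|_F\le1), \tag{4.1}$$
$$\|\Phi'\|\le n^{11}\|\Phi\|\qquad(E\in\mathcal E_T,\ \|E\|_F\le1). \tag{4.2}$$
We work on this event. There $a\ge2^{-n}$ and
$$u'=a'x^*-a\delta A^{-1}Ex^*. \tag{4.3}$$

*Step 2: uncertainty passes from one direction to another.* We claim that, if $H\in\mathcal E_t$ and $Hx^*=0$, then every unit vector $v$ satisfies
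$$\delta\,|A^{-1}Hv|_t\le n^{11}\|H\|_F\big(|v|_t+2^n\epsilon\big). \tag{4.4}$$
Assume $\|H\|_F=1$. The vector $h=(H,0)$ is orthogonal to the range of $J_t$, because $Hu=0$. Choose a basis $v_1=v/\|J_tv\|,v_2,\dots,v_n$ whose images under $J_t$ are orthonormal at the present $W$. As a function of $W$, $\Psi_t$ is a constant multiple of $J_tv_1\wedge\dots\wedge J_tv_n$. Hence the component of $\Psi_t'$ along the unit vector $h\wedge J_tv_2\wedge\dots\wedge J_tv_n$ has modulus $\|\Psi_t\|\,|\langle h,J_t'v_1\rangle|$. By (4.1) and (4.3),
$$a\delta\,|v^THA^{-1}Ex^*|=|\langle h,J_t'v\rangle|\le n^{11}\|J_tv\|\le n^{11}(a|v|_t+\epsilon).$$
Maximizing over $E$ proves (4.4).

*Step 3: there are many matrices $H$.* The space $\mathcal H=\{H\in\mathcal E_T:Hx^*=0\}$ has codimension at most $s^2$ among symmetric matrices, where $s=\sqrt{T+n}$. Let $V_1,V_2,\dots$ be an orthonormal basis of its orthogonal complement. The matrix $\sum_iV_i^2$ has trace at most $s^2$. Its eigenvectors with eigenvalue at most $s/2$ therefore span a subspace $\mathcal R\subset\mathbb R^n$ of codimension at most $2s$.

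Fix a unit vector $v\in\mathcal R$, and define $L:\mathcal H\to\mathbb R^n$ by $LH=Hv$. Then
$$LL^*=\tfrac12(I+vv^T)-\sum_i(V_iv)(V_iv)^T .$$
The subtracted matrix has trace at most $s/2$, so at most $2s$ of its eigenvalues exceed $\frac14$. Thus $LL^*$ has at least $n-2s$ eigenvalues that are at least $\frac14$. Let $\mathcal U_v$ be the span of the corresponding eigenvectors. Every $y\in\mathcal U_v$ equals $Hv$ for some $H\in\mathcal H$ with $\|H\|_F\le2\|y\|$.

*Step 4: the effect of $\ell$ evaluations.* Put $N=\lceil T/\ell\rceil$, $t_i=\min\{i\ell,T\}$, and
$$\zeta_i=\min\{|v|_{t_i}:\ v\in\mathcal R,\ \|v\|=1\}.$$
The subspace
$$\mathcal Z_i=\{w:\ P_{t_{i-1}}(w\odot x^*)\in\mathcal E_{t_i}\}$$
has codimension at most $\ell$, and $|w|_{t_i}=|w|_{t_{i-1}}$ on it.

Let $v\in\mathcal R$ be a unit vector. Since $\ell+4s<n$, there is a unit vector $w\in\mathcal R\cap\mathcal Z_i\cap A^{-1}\mathcal U_v$. By Step 3, $w=A^{-1}Hv$ with $H\in\mathcal H\subset\mathcal E_{t_i}$ and $\|H\|_F\le3$. Then (4.4) gives
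$$\delta\zeta_{i-1}\le\delta|w|_{t_i}\le3n^{11}\big(|v|_{t_i}+2^n\epsilon\big).$$
Therefore $\zeta_i\ge\alpha\zeta_{i-1}-2^n\epsilon$, where $\alpha=\gamma/(12n^{12})$. Also $\zeta_0\ge\|x^*\|/\sqrt2>0.47$. Taking $\epsilon=2^{-n}\alpha^N/20$, we obtain $\zeta_N\ge\alpha^N/3$.

*Step 5: the output.* By Step 4, some $E\in\mathcal E_T$ with $\|E\|_F\le1$ has $\|Ex^*\|\ge\alpha^N/3$. In this direction,
$$\Phi=a(x^*-z),\qquad\Phi'=a'(x^*-z)-a\delta A^{-1}Ex^*,$$
and $|a'/a|=\delta\,|\operatorname{tr}(A^{-1}E)|\le1$. By (4.2),
$$\tfrac23\delta\|Ex^*\|\le2n^{11}\|x^*-z\| .$$
Hence $\|x^*-z\|\ge\alpha^{N+1}/3\ge(\gamma/n^{14})^{N+1}$.

For each seed, this bound and $\|A-I\|_F\le\gamma$ hold together with probability greater than $\frac12$. Averaging over the seed gives the required $A$. ∎

Let $\varepsilon(T)$ be the infimum of the errors that a method with $T$ evaluations can guarantee on $\mathcal F_\gamma$ with probability greater than $\frac12$.

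**Corollary 4.1.** *Fix $\eta\in(0,1)$. For all large $n$, all $0<\gamma\le1/34$, and $n^{1+\eta}\le T\le n^2/100$,*
$$\log\frac1{\varepsilon(T)}=\Theta\Big(\frac Tn\,\log\frac n\gamma\Big),$$
*with constants depending only on $\eta$. Algorithm 1 with the simplex rule attains this order for $\sigma=0$, and for every choice of $\sigma$ that satisfies (3.1).*

*Proof.* Theorem 4.1 with $\ell=\lceil n/2\rceil$ bounds the left side from above. For the other direction, take $x_0=0$, $\rho_0=1$, and $\nabla^2Q_0=I$. Lemma 3.1 gives $\|x_1\|\le1+\gamma$, so $r_0\le3$.

Take $\omega_j=\gamma/(j+2)$. Since $M=0$, the recursion for $b_j$ in the proof of Theorem 3.1 gives $b_j\le1.1\gamma$. Hence $\nabla^2Q_j\succeq\frac12I$ and $\sum_jd_j^2\le16\gamma^2$. The estimates for $\theta_j$ and $\nabla F(x_{j+1})$ in that proof thus hold with $1$ in place of $\mu$. As $A\succeq\frac12I$, they give (3.7). Apply this with $j=\lfloor T/(n+1)\rfloor-1\ge n^\eta/2$. ∎

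### 4.2 A Remark on the Extended Update

Corollary 3.1 also holds for the extended update. With the exchange rule we may take $\omega_j=\rho_{j+1}/(2\Delta_j)$, and (3.8) is satisfied by
$$\tau_j=\min\Big\{\frac18,\ \frac1{(j+1)\omega_j}\Big\}.$$
The proof of Theorem 3.2 gives $|\log\Delta_j|/j\to\infty$, so $\tau_j=\frac18$ for all large $j$. The radius of the Sobolev ball is then a fixed multiple of $\Delta_j$. This is the scaling proposed in [19], although our multiple depends on the dimension and on the geometry constants.

Zhang [19] asked whether the extension improves on the original update. Corollary 4.1 gives a worst-case answer. In its range of budgets, no method can obtain more than a constant multiple of the number of digits that the original update guarantees on $\mathcal F_\gamma$. This leaves room for gains on particular problems, such as those observed by Powell [14].

## 5 Conclusions

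Least-change interpolation with $O(n)$ points gives superlinear convergence in the number of function evaluations. The mechanism is that well-placed retained points tie every change in the model gradient to a change in the model Hessian, and the latter changes are square summable. Convergence of the model Hessians to the true Hessian is never used. With the simplex rule, the resulting rate is optimal in the sense of Corollary 4.1.

The theorems concern the update (1.2) within Algorithms 1 and 2. They do not cover the NEWUOA code as it stands, which does not enforce (G1) and manages its radii differently. It remains open whether its rules for selecting points give (G1) often enough, and whether a dimension-free factor like (3.7) holds when the number of points is kept fixed.
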